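\documentclass[reqno,twoside,12pt]{amsart}

\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\bH}{\mathbb{H}}
\newcommand{\bI}{\mathbb{I}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bV}{\mathbb{V}}
\newcommand{\bW}{\mathbb{W}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\bif}{\mathcal{BIF}}
\DeclareMathOperator{\rank}{rank}
\numberwithin{equation}{section}

\begin{document}

\title[Unbounded continua on balls]{Unbounded continua at every eigenvalue for elliptic equations on balls of dimension at least four}
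\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{global bifurcation, Rabinowitz alternative, equivariant degree, Euler ring}
\subjclass[2020]{Primary 35B32; Secondary 35J61, 35J47, 35P15}

\begin{abstract}
We study bifurcation from the zero solution for semilinear elliptic equations on Euclidean balls of dimension at least four, with Dirichlet or Neumann conditions. We prove that an unbounded continuum of solutions emanates from every eigenvalue of the Laplacian. The nonlinearity need not be odd, and nothing is assumed about the multiplicity of the eigenvalue or about nodal sets. For the Dirichlet problem the same holds on annuli and on geodesic balls of any radius in the sphere and in the hyperbolic space. A version for non-cooperative systems answers, in these dimensions, a question of Rybicki, Shioji and Stefaniak. The proof combines the quadratic terms of the bifurcation index in the Euler ring of a torus with a separation property of the eigenvalues.
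\end{abstract}

\maketitle

\section{Introduction}

We study the global structure of the set of solutions of
\begin{equation}\label{eq:intro}
-\Delta u=f(|x|,u,\lambda),\qquad f(r,0,\lambda)=0,\quad f_u(r,0,\lambda)=\lambda,
\end{equation}
on a ball in $\bR^n$, with Dirichlet or Neumann boundary conditions. We also consider annuli, geodesic balls in spaces of constant curvature, and systems of gradient type. Our hypotheses are listed in Subsection~\ref{subsec:setting}.

By the theorem of Rabinowitz \cite{Rab}, the continuum bifurcating from an eigenvalue of odd multiplicity is unbounded or returns to the trivial branch. Deciding between these two possibilities is a basic problem of global bifurcation theory. For Sturm--Liouville problems the number of zeros is constant along a continuum, so all the continua are unbounded. In higher dimensions this reasoning applies to the principal eigenvalue, to problems which reduce to an ordinary differential equation (see \cite{Ste3} for a recent result), and to nodal patterns fixed by a symmetry \cite{HK}. Even on a ball it leaves out most of the spectrum. Miyamoto obtained unbounded continua of nonradial solutions at the second and third Neumann eigenvalues of a disc \cite{Mi1}, at the second Neumann eigenvalue of a ball \cite{Mi2}, and at infinitely many Dirichlet eigenvalues of a disc \cite{Mi3}. For systems with odd nonlinearities in dimensions two and three, criteria for unboundedness are given in \cite{CG,GC}.

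Another approach uses the degree for equivariant gradient maps \cite{Geba,GolRyb,Ryb05}. The bifurcation indices along a bounded continuum add up to zero, and one tries to show that no such sum can vanish. This was done for spheres in \cite{Ryb96,RS} and for compact symmetric spaces in \cite{Ste1}. The paper of Stefaniak \cite{Ste2}, which is our starting point, allows the Hessian of the potential to have several eigenvalues. In all these cases each bifurcation level brings a torus weight which is absent at the lower levels, and the corresponding coefficient of the last index cannot be cancelled.

On a ball this mechanism is not available. Every space $\cH_\ell$ of spherical harmonics occurs at infinitely many eigenvalues $\beta_{\ell,1}<\beta_{\ell,2}<\cdots$. Most levels bring no new weight, and the old weights enter the indices with both signs. Rybicki, Shioji and Stefaniak \cite{RSS} proved unboundedness for a hemisphere, where coincidences in the spectrum provide a new weight at every level. They left open the case of a geodesic ball of arbitrary radius. Their partial result for that case requires an even number of equations of the same sign, and so does not apply to a single equation.

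Our main result, Theorem~\ref{thm:main}, settles the problem for $n\ge4$: \emph{the continuum of solutions of \eqref{eq:intro} bifurcating from any eigenvalue is unbounded}. No oddness or sign condition is imposed on $f$, and in the uniform norm no growth condition is needed. For the Dirichlet problem the theorem also covers annuli and all geodesic balls in the sphere and in the hyperbolic space. Theorem~\ref{thm:noncoop} treats non-cooperative systems and answers the question of \cite{RSS} for $n\ge4$. Theorem~\ref{thm:coop} allows a Hessian with $s$ distinct positive eigenvalues when $n\ge 2s+2$, without the symmetry assumptions on the potential made in \cite{Ste2}.

The proof has two parts. Let $\nu_\ell(\lambda)$ be the number of eigenvalues $\beta_{\ell,k}$ below $\lambda$. Up to a sign, the coefficients of the degree at subgroups of codimension one are linear in the numbers $\nu_\ell$. We show that the subgroups of codimension two give access to all quadratic polynomials in these numbers (Lemma~\ref{lem:moments}). Here we need a two-dimensional torus in $\mathrm{SO}(n)$, that is, $n\ge4$. Terms of higher codimension were used in \cite{GRS,Ste2} to show that a single index is nontrivial; we use them to separate different indices.

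The second part is spectral. We prove that an interval $[\beta_{L,1},\beta_{L+1,1})$ never contains two eigenvalues with the same $\ell$ (Theorem~\ref{thm:separation}). If $\beta_{\ell,k}$ lies in this interval, then the quadratic expression
\[
\nu_L(\lambda)\bigl(\nu_\ell(\lambda)-k+1\bigr)
\]
vanishes for all $\lambda<\beta_{\ell,k}$ and equals $1$ just above $\beta_{\ell,k}$. It takes the place of the missing new weight.

We do not claim that the continua of different eigenvalues are distinct. The cases $n=2,3$ remain open for general $f$; see Remarks~\ref{rem:low} and~\ref{rem:odd}.

Section~\ref{sec:prelim} contains the algebraic lemmas and the facts about the degree that we use. The problem is formulated in Subsection~\ref{subsec:setting}, and the spectral estimates are proved in Subsection~\ref{subsec:separation}. Subsection~\ref{subsec:unbounded} deals with single equations and cooperative systems, and Subsection~\ref{subsec:noncoop} with non-cooperative ones.

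\section{Preliminaries}\label{sec:prelim}

In this section we recall the Euler ring of a torus and the equivariant Rabinowitz alternative. We also prove two lemmas on spherical harmonics, which turn relations in the Euler ring into numerical identities.

\subsection{Euler ring of a torus}

The Euler ring $U(T^d)$ is the free abelian group on the elements $\chi_{T^d}(T^d/H^+)$, where $H$ runs over the closed subgroups of $T^d$. These subgroups correspond bijectively to the subgroups $\Gamma\subset\bZ^d$, with $\Gamma$ the group of characters that are trivial on $H$. The codimension of $H$ equals $\rank\Gamma$, and intersections correspond to sums. Writing $[\Gamma]:=\chi_{T^d}(T^d/H^+)$, we can state the multiplication rule of \cite{GarRyb} as
\[
[\Gamma]\star[\Gamma']=
\begin{cases}
[\Gamma+\Gamma'] & \text{if } \rank(\Gamma+\Gamma')=\rank\Gamma+\rank\Gamma',\\
\Theta & \text{otherwise.}
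\end{cases}
\]
Here $\Theta$ is the zero element, and the unit is $\bI=[\{0\}]$. In particular, $U(T^d)$ is graded by the rank.

Let $\bR[1,m]$ be the two-dimensional representation of weight $m\in\bZ^d\setminus\{0\}$. Every finite-dimensional orthogonal $T^d$-representation $\bV$ is the sum of a trivial one and of representations $\bR[1,m^1],\dots,\bR[1,m^k]$. Put $\xi(\bV):=\sum_i[\bZ m^i]$.

The Euler characteristic $\chi_{T^d}(S^\bV)$ of the one-point compactification of $\bV$ takes direct sums to products. It equals $-\bI$ for the trivial line and $\bI-[\bZ m]$ for $\bR[1,m]$. Since $[\bZ m]\star[\bZ m]=\Theta$, in $U(T^d)\otimes\mathbb Q$ we have
\begin{equation}\label{eq:exp}
\chi_{T^d}(S^\bV)=(-1)^{\dim\bV}\exp\bigl(-\xi(\bV)\bigr).
\end{equation}
The exponential is a finite sum, and $\chi_{T^d}(S^\bV)$ is invertible in $U(T^d)$.

\subsection{Spherical harmonics}

Let $n\ge4$ and $d:=\lfloor n/2\rfloor$. Let $\bT=T^d\subset\mathrm{SO}(n)$ be the torus which rotates the complex coordinates $z_j=x_{2j-1}+\mathrm{i}x_{2j}$, $j=1,\dots,d$. Denote by $\cH_\ell$ the space of real homogeneous harmonic polynomials of degree $\ell$ on $\bR^n$. All coordinates of a weight of $\cH_\ell$ have absolute value at most $\ell$. Moreover, $\ell e_1,\dots,\ell e_d$ are weights of $\cH_\ell$, because $z_j^\ell$ is harmonic.

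Let $\cZ$ be the group of integer sequences $v=(v_\ell)_{\ell\ge1}$ with finitely many nonzero terms. For $v\in\cZ$ put
\[
X(v):=\prod_{\ell\ge1}\chi_\bT(S^{\cH_\ell})^{v_\ell}\in U(\bT),\qquad
\epsilon(v):=(-1)^{\sum_\ell v_\ell\dim\cH_\ell}.
\]
In what follows $(c_v)_{v\in\cZ}$ always denotes a family of integers, finitely many of which are nonzero.

\begin{Lemma}\label{lem:moments}
If $\sum_v c_vX(v)=\Theta$, then $\sum_v c_v\,\epsilon(v)P(v)=0$ for every polynomial $P$ of degree at most $d$ in the variables $v_\ell$.
\end{Lemma}

\begin{proof}
Put $\xi_\ell:=\xi(\cH_\ell)$ and fix $1\le j\le d$. We first show that the products $\xi_{\ell_1}\star\dots\star\xi_{\ell_j}$ with $1\le\ell_1\le\dots\le\ell_j$ are linearly independent.

Let $\Gamma:=\bZ\ell_1e_1\oplus\dots\oplus\bZ\ell_je_j$. Since the $\xi_\ell$ have nonnegative coefficients, $[\Gamma]$ has a positive coefficient in $\xi_{\ell_1}\star\dots\star\xi_{\ell_j}$. Suppose that $[\Gamma]$ also occurs in $\xi_{\ell'_1}\star\dots\star\xi_{\ell'_j}$. Then $\Gamma$ has a basis $m^1,\dots,m^j$, where $m^i$ is a weight of $\cH_{\ell'_i}$. The first $j$ coordinates of these vectors form a nonsingular matrix. Hence there is a permutation $\tau$ such that, for each $i$, the $i$-th coordinate of $m^{\tau(i)}$ is nonzero. This coordinate is a multiple of $\ell_i$, so $\ell'_{\tau(i)}\ge\ell_i$. Thus either the two sequences of indices coincide, or $\sum\ell'_i>\sum\ell_i$.

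Given a nontrivial linear combination of the products, choose one that occurs in it and has the largest $\sum\ell_i$. The corresponding $[\Gamma]$ has a nonzero coefficient in the combination. This proves the independence.

By \eqref{eq:exp}, the part of rank $j$ of the assumed relation gives
\[
\sum_v c_v\,\epsilon(v)\Bigl(\sum_\ell v_\ell\,\xi_\ell\Bigr)^{j}=\Theta,\qquad j=0,\dots,d.
\]
Expanding the power, we obtain the assertion for every monomial of degree $j$.
\end{proof}

The next lemma is needed only for non-cooperative systems. Let $D_j\subset\mathrm O(n)$ be the dihedral group generated by $z_1\mapsto e^{2\pi\mathrm{i}/j}z_1$ and $z_1\mapsto\bar z_1$. It commutes with the circle $S^1$ which rotates $z_2$, so the fixed-point spaces $\cH_\ell^{D_j}$ are $S^1$-representations. Put
\[
X_j(v):=\prod_{\ell\ge1}\chi_{S^1}\bigl(S^{\cH_\ell^{D_j}}\bigr)^{v_\ell}\in U(S^1),\qquad
\epsilon_j(v):=(-1)^{\sum_\ell v_\ell\dim\cH_\ell^{D_j}}.
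\]

\begin{Lemma}\label{lem:dihedral}
Let $L\ge1$, and assume that $v_\ell=0$ whenever $\ell>L$ and $c_v\ne0$. If $\sum_v c_vX_j(v)=\Theta$ for $j=L$ and $j=L+1$, then for every linear form $Q$
\[
\sum_{v:\ v_L\text{ odd}}c_v\,\epsilon_{L+1}(v)\,Q(v)=0 .
\]
\end{Lemma}

\begin{proof}
Consider a monomial in $z_1,\bar z_1,x_3,\dots,x_n$ of degree at most $L$. It is invariant under the rotation of $z_1$ through $2\pi/(L+1)$ exactly when $z_1$ and $\bar z_1$ have equal exponents. For the rotation through $2\pi/L$, the only further invariant monomials are $z_1^L$ and $\bar z_1^L$. Hence
\[
\cH_\ell^{D_L}=\cH_\ell^{D_{L+1}}\quad(\ell<L),\qquad
\cH_L^{D_L}=\cH_L^{D_{L+1}}\oplus\bR\operatorname{Re}z_1^L .
\]
The circle acts trivially on the last summand, so $X_L(v)=(-1)^{v_L}X_{L+1}(v)$ whenever $c_v\ne0$. Subtracting the two relations and using \eqref{eq:exp}, we get
\[
\sum_{v:\ v_L\text{ odd}}c_v\,\epsilon_{L+1}(v)\Bigl(\bI-\sum_\ell v_\ell\,\xi\bigl(\cH_\ell^{D_{L+1}}\bigr)\Bigr)=\Theta .
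\]
The largest weight of $\cH_\ell^{D_{L+1}}$ is $\ell$, attained at $z_2^\ell$. Therefore the elements $\xi(\cH_\ell^{D_{L+1}})$ are linearly independent, and the assertion follows.
\end{proof}

\subsection{The degree}\label{subsec:degree}

Let a separable Hilbert space $\bH$ be an orthogonal representation of a torus $T$. Let $\Phi\in C^2(\bH\times\bR,\bR)$ be $T$-invariant, with
\[
\nabla_u\Phi(u,\lambda)=Ju-\nabla_u\eta(u,\lambda),\qquad \nabla_u\Phi(0,\lambda)=0,
\]
where $J$ is an equivariant self-adjoint involution and $\nabla_u\eta$ is completely continuous. Assume that there are finite-dimensional subrepresentations $\bH^1\subset\bH^2\subset\cdots$ with dense union which are preserved by $J$ and by all the Hessians $\nabla_u^2\Phi(0,\lambda)$. Assume also that the set $\Lambda$ of those $\lambda$ for which this Hessian is singular has no accumulation points. We call the elements of $\Lambda$ levels.

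We use the degree of \cite{GolRyb}, which for $J=\Id$ is that of \cite{Ryb05}. Let $\bW_k$ and $\bW_k(\lambda)$ be the negative spaces of $J$ and of $\nabla^2_u\Phi(0,\lambda)$ in $\bH^k$. For $\lambda\notin\Lambda$, small $\delta>0$ and large $k$, the degree on the ball of radius $\delta$ about $0$ is
\begin{equation}\label{eq:lin}
\deg^\nabla_T\bigl(\nabla_u\Phi(\cdot,\lambda),B_\delta(\bH)\bigr)
=\chi_T(S^{\bW_k})^{-1}\star\chi_T(S^{\bW_k(\lambda)}).
\end{equation}
The bifurcation index $\bif_T(\lambda)\in U(T)$ is the value of \eqref{eq:lin} just to the right of $\lambda$ minus its value just to the left. It vanishes for $\lambda\notin\Lambda$.

Let $\cN:=\{(u,\lambda):\nabla_u\Phi(u,\lambda)=0,\ u\ne0\}$. For $\lambda_0\in\Lambda$ we denote by $\cC(\lambda_0)$ the connected component of $\overline\cN\cup\{(0,\lambda_0)\}$ containing $(0,\lambda_0)$. It is a single point if there is no bifurcation at $\lambda_0$. The equivariant Rabinowitz alternative (\cite[Theorem~4.9]{Ryb05} and \cite{GolRyb}; see also \cite[Theorem~3.3]{Ste1}) can be stated as follows.

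\begin{Theorem}\label{thm:alt}
If $\cC(\lambda_0)$ is bounded, then $S:=\{\lambda:(0,\lambda)\in\cC(\lambda_0)\}$ is a finite subset of $\Lambda$ and $\sum_{\lambda\in S}\bif_T(\lambda)=\Theta$.
\end{Theorem}

The theorem is usually stated under the assumption that one of these indices is nontrivial. Otherwise the formula is obvious.

\begin{Remark}\label{rem:sub}
Let $\bH'\subset\bH$ be a closed subspace preserved by $\nabla_u\Phi$, and suppose that the restriction of $\Phi$ to $\bH'$ satisfies the above assumptions for a torus $T'$. Then the indices of the restricted problem also add up to $\Theta$ over the same set $S$. Indeed, the continua of the restricted problem at its levels in $S$ are contained in $\cC(\lambda_0)$. They are therefore bounded and divide these levels into disjoint classes, and Theorem~\ref{thm:alt} applies to each class.
\end{Remark}

\section{Main results}\label{sec:main}

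We first describe the problem and compute the degree of the trivial solution. Next we estimate the distances between eigenvalues, and then we prove the unboundedness theorems.

\subsection{Setting and assumptions}\label{subsec:setting}

Consider the simply connected space of constant curvature $\kappa\in\{-1,0,1\}$ and dimension $n$. In polar coordinates its metric is $dr^2+\psi(r)^2g_{S^{n-1}}$, where $\psi(r)$ is $\sinh r$, $r$ or $\sin r$, respectively. Let $M$ be the annulus $\{R_0<r<R\}$ with $R_0>0$, or the ball $\{r<R\}$, in which case we put $R_0:=0$. We study the system
\begin{equation}\label{eq:sys}
-J\Delta_Mu=\nabla_uF(r,u,\lambda)\quad\text{in }M,
\end{equation}
where $u\colon M\to\bR^p$ and $J$ is a diagonal matrix with entries $\pm1$. Our assumptions are the following.

\begin{enumerate}
\item[(B1)] $n\ge4$, and one of the following holds:
\begin{enumerate}
\item[(a)] $\kappa\le0$, $M$ is a ball or an annulus, and $u=0$ on $\partial M$;
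\item[(b)] $\kappa=1$, $M$ is a ball of radius $R\in(0,\pi)$, and $u=0$ on $\partial M$;
\item[(c)] $\kappa=0$, $M$ is a ball, and $\partial_ru=0$ on $\partial M$.
\end{enumerate}
\item[(B2)] The function $F\colon[R_0,R]\times\bR^p\times\bR\to\bR$ is continuous together with its derivatives in $(u,\lambda)$ of order at most two. Moreover, $\nabla_uF(r,0,\lambda)=0$ and $\nabla_u^2F(r,0,\lambda)=\lambda A$ for a symmetric matrix $A$.
\item[(B3)] There is $q\in[2,2n/(n-2))$ such that $|\nabla_u^i\partial_\lambda^jF|\le C(1+|u|^{q-i})$ for $i+j\le2$, locally uniformly in $\lambda$.
\end{enumerate}
As in \cite{RSS,Ste2}, a system is called cooperative if all the Laplacians have the same sign. We consider two types of systems.
\begin{enumerate}
\item[(C)] $J=\Id$, and $A\ne0$ is positive semidefinite (positive definite in case (c)). Its positive eigenvalues are $\alpha_1>\dots>\alpha_s$, with multiplicities $p_1,\dots,p_s$.
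\item[(NC)] $A=\Id$, and $J$ has $p_+\ge1$ positive and $p_-\ge1$ negative entries.
\end{enumerate}

Let $\bH:=H_0^1(M,\bR^p)$ in cases (a) and (b), and $\bH:=H^1(M,\bR^p)$ in case (c), always with the inner product of $H^1$. The weak solutions of \eqref{eq:sys} are the critical points of the $\mathrm O(n)$-invariant functional
\[
\Phi(u,\lambda):=\frac12\sum_{i=1}^pJ_{ii}\int_M|\nabla u_i|^2\,dM-\int_MF(r,u,\lambda)\,dM .
\]
By (B2) and (B3), $\Phi$ is of class $C^2$ and $\nabla_u\Phi-J$ is completely continuous.

The eigenfunctions of $-\Delta_M$ are spanned by the products $y(r)Y$, where $Y\in\cH_\ell$ is restricted to $S^{n-1}$ and
\begin{equation}\label{eq:radial}
-y''-(n-1)\frac{\psi'}{\psi}\,y'+\frac{\ell(\ell+n-2)}{\psi^2}\,y=\beta y .
\end{equation}
For $\ell\ge0$ let $\beta_{\ell,1}<\beta_{\ell,2}<\cdots$ be the eigenvalues of \eqref{eq:radial} with the given boundary condition. They increase strictly with $\ell$, and $\beta_{\ell,1}\to\infty$. Each pair $(\ell,k)$ contributes one copy of $\cH_\ell$ to the eigenspace of $\beta_{\ell,k}$; eigenvalues with different $\ell$ may coincide. On the corresponding subspace $\bR^p\otimes\cH_\ell$ of $\bH$, the Hessian $\nabla_u^2\Phi(0,\lambda)$ acts as the matrix $(\beta_{\ell,k}J-\lambda A)/(1+\beta_{\ell,k})$. Thus Subsection~\ref{subsec:degree} applies. The levels are the numbers $\beta_{\ell,k}/\alpha_i$ in case (C) and $\pm\beta_{\ell,k}$ in case (NC).

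Put $\nu_\ell(t):=\#\{k:\beta_{\ell,k}<t\}$, and for $\lambda\notin\Lambda$ define
\[
N_\ell(\lambda):=
\begin{cases}
\sum_{i=1}^sp_i\,\nu_\ell(\lambda\alpha_i)&\text{in case (C)},\\
p_+\nu_\ell(\lambda)-p_-\nu_\ell(-\lambda)&\text{in case (NC)},
\end{cases}
\qquad N(\lambda):=(N_\ell(\lambda))_{\ell\ge1}\in\cZ .
\]
Note that $N_0$ is not a coordinate of $N$. By \eqref{eq:lin},
\begin{equation}\label{eq:deg}
\deg^\nabla_\bT\bigl(\nabla_u\Phi(\cdot,\lambda),B_\delta(\bH)\bigr)=(-1)^{N_0(\lambda)}X(N(\lambda)).
\end{equation}
The same formula, with $X_j$ in place of $X$, gives the $S^1$-degree of the restriction to $\bH^{D_j}$.

Every $N_\ell$ is nondecreasing, so the values of $N$ are totally ordered by coordinatewise comparison. We call a level $\lambda$ \emph{nonradial} if $N(\lambda+)\ne N(\lambda-)$, that is, if the kernel of the Hessian contains a nonradial function. Otherwise we call it \emph{radial}.

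\subsection{Separation of eigenvalues}\label{subsec:separation}

In this subsection we assume (B1). Put
\[
\sigma:=\frac{n-1}2,\qquad \mu_\ell:=\ell+\frac{n-2}2,\qquad a_\ell:=\mu_\ell^2-\frac14,\qquad
\omega_{\ell,k}:=\sqrt{\beta_{\ell,k}+\kappa\sigma^2}.
\]
The substitution $w=\psi^\sigma y$ transforms \eqref{eq:radial} into
\begin{equation}\label{eq:liouville}
-w''+\frac{a_\ell}{\psi^2}\,w=\omega^2w,\qquad w(R_0)=0 .
\end{equation}
Here $a_\ell\ge3/4$, and for a ball the condition $w(0)=0$ selects the regular solution. In cases (a) and (b) we also have $w(R)=0$, so $\omega_{\ell,k}$ is real and positive. Define
\[
h:=\pi/R\quad\text{in cases (a) and (c)},\qquad h:=\lfloor\pi/R\rfloor\quad\text{in case (b)}.
\]
We compare the steps in $k$ and the steps in $\ell$ with $h$.

\begin{Lemma}\label{lem:radial}
For all $\ell\ge0$ and $k\ge1$ we have $\omega_{\ell,k+1}-\omega_{\ell,k}\ge h$.
\end{Lemma}

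\begin{proof}
Write $a=a_\ell$ and $\omega_k=\omega_{\ell,k}$.

\emph{Case (a).} In the variable $x=\omega r$, problem \eqref{eq:liouville} becomes
\[
z''+(1-U_\omega(x))z=0,\qquad z(\omega R_0)=0,\qquad U_\omega(x):=\frac{a}{\omega^2\psi(x/\omega)^2}.
\]
Let $x_k(\omega)$ be the $k$-th zero of $z$ in $(\omega R_0,\infty)$. Since $\psi(r)/r$ is nondecreasing, $U_\omega$ is nondecreasing in $\omega$, and so is the initial point $\omega R_0$. By the Sturm comparison theorem, $x_k(\omega)$ is nondecreasing in $\omega$. Since $U_\omega\ge0$, the same theorem gives $x_{k+1}(\omega)\ge x_k(\omega)+\pi$. Hence
\[
R\omega_{k+1}=x_{k+1}(\omega_{k+1})\ge x_{k+1}(\omega_k)\ge R\omega_k+\pi .
\]

\emph{Case (b).} Let $\omega\ge\omega_1$, so that $\omega^2>a$. Let $w$ be a solution of \eqref{eq:liouville} which is positive near $0$. Define the Pr\"ufer angle $\theta=\theta(r,\omega)$ as the continuous argument of the vector $(w',\omega w)$ with $\theta(0+,\omega)=0$. By the oscillation theorem, $\theta(R,\omega_k)=k\pi$, and $\theta(R,\omega)>k\pi$ for $\omega>\omega_k$.

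We use the classical recurrence for Legendre functions. The function $\tilde w:=\omega w\cos r+w'\sin r$ satisfies
\[
\tilde w'=(\omega+1)(w'\cos r-\omega w\sin r)+\frac{aw}{\sin r}.
\]
A second differentiation shows that $\tilde w$ solves \eqref{eq:liouville} with $\omega+1$ in place of $\omega$. It is positive near $0$. Therefore $\tilde\theta:=\theta(r,\omega+1)$ is an argument of the vector
\[
\Bigl(\cos(\theta+r)+\tau\,\frac{\sin\theta}{\sin r},\ \sin(\theta+r)\Bigr),\qquad \tau:=\frac a{\omega(\omega+1)}\in(0,1).
\]
When the second coordinate vanishes, the first one equals $(1-\tau)\cos(\theta+r)$. So this vector never points opposite to $(\cos(\theta+r),\sin(\theta+r))$, and by continuity in $r$ we have $|\tilde\theta-\theta-r|<\pi$. The sines of $\tilde\theta$ and $\theta+r$ have the same sign. Hence these angles either equal the same multiple of $\pi$, or lie strictly between the same consecutive multiples of $\pi$.

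If $k\pi\le\theta<\theta+r<(k+1)\pi$, the formula for the vector gives $\cot\tilde\theta\ge\cot(\theta+r)$. We conclude that
\[
k\pi\le\theta\le(k+1)\pi-r\quad\Longrightarrow\quad k\pi\le\tilde\theta\le\theta+r .
\]
Since $hR\le\pi$, induction yields $k\pi\le\theta(R,\omega_k+i)\le k\pi+iR$ for $i=0,\dots,h$. In particular $\theta(R,\omega_k+h)\le(k+1)\pi$, and so $\omega_k+h\le\omega_{k+1}$.

\emph{Case (c).} By scaling we may take $R=1$. Let $z$ be a solution of $z''+(1-a/x^2)z=0$ with $z(0)=0$ which is positive near $0$. Let $\theta(x)$ be the argument of $(z',z)$, with $\theta(0)=0$. Then $\theta'=1-ax^{-2}\sin^2\theta\le1$. The Neumann condition reads $\omega z'(\omega)=\sigma z(\omega)$, and the $k$-th eigenfunction has $k-1$ zeros in $(0,1)$. Thus
\[
\theta(\omega_k)=(k-1)\pi+\arctan(\omega_k/\sigma),
\]
which is also true for $\omega_{0,1}=0$. Hence $\omega_{k+1}-\omega_k\ge\theta(\omega_{k+1})-\theta(\omega_k)\ge\pi$.
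\end{proof}

\begin{Lemma}\label{lem:angular}
If $L\ge0$ and $\omega_{L+1,1}>\omega_{0,2}$, then $\omega_{L+1,1}-\omega_{L,1}\le h$.
\end{Lemma}

\begin{proof}
For $a\ge0$ let $E(a)$ be the first Dirichlet eigenvalue of $-w''+a\psi^{-2}w$ on $(R_0,R)$. Then $E(0)=\pi^2/(R-R_0)^2$. As an infimum of affine functions, $E$ is concave, so $\rho(a):=(E(a)-E(0))/a$ is nonincreasing. We claim that in cases (a) and (b)
\begin{equation}\label{eq:slope}
\rho(a_{L+1})\le h^2\quad\Longrightarrow\quad\omega_{L+1,1}-\omega_{L,1}\le h .
\end{equation}
Indeed, put $\rho:=\rho(a_{L+1})$ and $C:=E(0)-\rho/4$. Then $C\ge0$, because $h\le\pi/R$. We have $\omega_{L+1,1}^2=C+\rho\mu_{L+1}^2$ and $\omega_{L,1}^2\ge C+\rho\mu_L^2$. The function $\mu\mapsto\sqrt{C+\rho\mu^2}$ is Lipschitz with constant $\sqrt\rho$, and \eqref{eq:slope} follows.

We shall also use the following fact: if $y$ solves \eqref{eq:radial} with $\ell=0$, then $y'$ solves it with $\ell=1$ and the same $\beta$.

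\emph{Case (a).} Write $r=R_0+(R-R_0)t$, so that $\psi(r)\ge r\ge Rt$. The test function $\sin\pi t$ gives
\[
\rho(a)\le\frac2{R^2}\int_0^\infty\frac{\sin^2\pi t}{t^2}\,dt=\frac{\pi^2}{R^2}=h^2,
\]
and \eqref{eq:slope} applies.

\emph{Case (b), $R\le\pi/2$.} Here $h\ge2$. The derivative of the second radial eigenfunction has a zero in $(0,R)$, so $\omega_{1,1}<\omega_{0,2}$. Thus $L\ge1$ and $a_{L+1}\ge35/4$. For $\varphi(t)=t^{5/2}(1-t)$ we have
\[
\int_0^1\varphi^2\,dt=\frac1{168},\qquad\int_0^1\frac{\varphi^2}{t^2}\,dt=\frac1{60},\qquad\int_0^1\varphi'^2\,dt=\frac5{48}.
\]
The function $\sin^{-2}r-r^{-2}$ is increasing, so on $(0,\pi/2]$ it is at most $1-4/\pi^2<3/5$. The test function $\varphi(r/R)$ therefore gives $E(35/4)\le42R^{-2}+\frac{35}4\cdot\frac35$. Since $1/R<(h+1)/\pi$, we obtain
\[
\rho(a_{L+1})\le\frac{4(42-\pi^2)}{35R^2}+\frac35\le\frac38(h+1)^2+\frac35\le h^2,
\]
and \eqref{eq:slope} applies again.

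\emph{Case (b), $R>\pi/2$.} Here $h=1$. Put $m:=2\mu_L+1$. The substitution $w=g\sin^{m/2}r$ shows that
\begin{equation}\label{eq:rayleigh}
\omega_{L,1}^2-\frac{m^2}4=\min_{g(R)=0}\frac{\int_0^Rg'^2\sin^mr\,dr}{\int_0^Rg^2\sin^mr\,dr}.
\end{equation}
Write $\omega_{L,1}=m/2+\gamma$, so that $\gamma>0$. The minimizer satisfies
\[
g''+m\,g'\cot r+\gamma(\gamma+m)g=0,\qquad g>0,\quad g'<0\quad\text{on }(0,R).
\]
For the radius $\pi/2$ the minimizer is $\cos r$, with $\gamma=1$. Hence $\gamma\le1$ by domain monotonicity.

The function $\phi:=g'\cos r+\gamma g\sin r$ is nonnegative on $[\pi/2,R]$, where both its terms are. It is also nonnegative on $(0,\pi/2]$, because there
\[
(\phi\sin^mr)'=(1-\gamma)(\gamma g\cos r-g'\sin r)\sin^mr\ge0 .
\]
Consequently,
\[
g''+(m+2)g'\cot r+\gamma(\gamma+m+2)g=\frac{2\phi}{\sin r}\ge0 .
\]
We multiply by $g\sin^{m+2}r$, integrate by parts, and use \eqref{eq:rayleigh} for $L+1$. This gives $\omega_{L+1,1}^2-(m/2+1)^2\le\gamma(\gamma+m+2)$, that is, $\omega_{L+1,1}\le\omega_{L,1}+1$.

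\emph{Case (c).} Let $R=1$ and $\omega:=\omega_{L+1,1}$. The derivative of the second radial eigenfunction vanishes at $r=1$, so
\[
\omega^2>\omega_{0,2}^2\ge E(a_1)\ge\pi^2+\frac{n^2-1}4 .
\]
In particular $\omega>n/2$ and $\omega>3.6$.

The first Neumann eigenvalue of \eqref{eq:radial} is a concave function of the coefficient $b_\ell:=\ell(\ell+n-2)$, and it vanishes when this coefficient does. Hence $\lambda_*:=\omega^2/b_{L+1}$ satisfies $\omega_{L,1}^2\ge\lambda_*b_L$. The constant test function gives $\lambda_*\le n/(n-2)\le2$. Since $b_{L+1}-b_L<2L+n$ and $(2L+n)^2=4b_{L+1}+(n-2)^2$, we get
\[
\omega^2-\omega_{L,1}^2\le\lambda_*(2L+n)\le\sqrt{8\omega^2+n^2}\le\sqrt{12}\,\omega\le2\pi\omega-\pi^2 .
\]
The last inequality holds because $\omega>3.6$. Thus $\omega_{L,1}\ge\omega-\pi$.
\end{proof}

\begin{Theorem}\label{thm:separation}
Assume \textnormal{(B1)} and let $L,\ell\ge0$. Then the interval $[\beta_{L,1},\beta_{L+1,1})$ contains at most one of the numbers $\beta_{\ell,1},\beta_{\ell,2},\dots$. If $\kappa\ge0$, the same is true of $[t\beta_{L,1},t\beta_{L+1,1})$ for every $t\in(0,1]$.
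\end{Theorem}

\begin{proof}
Suppose that $t\beta_{L,1}\le\beta_{\ell,k}<\beta_{\ell,k+1}<t\beta_{L+1,1}$, where $t=1$ if $\kappa=-1$. Then $\omega_{L+1,1}>\omega_{\ell,k+1}\ge\omega_{0,2}$. By Lemma~\ref{lem:radial},
\[
h<\sqrt{t\beta_{L+1,1}+\kappa\sigma^2}-\sqrt{t\beta_{L,1}+\kappa\sigma^2}\le\omega_{L+1,1}-\omega_{L,1},
\]
since for $\kappa\ge0$ the middle expression increases with $t$. This contradicts Lemma~\ref{lem:angular}.
\end{proof}

The intervals $[\beta_{L,1},\beta_{L+1,1})$ cover the spectrum. Taking $\ell=0$, we therefore obtain:
\begin{equation}\label{eq:between}
\text{for every }k\ge1\text{ there is }L\ge1\text{ such that }\beta_{0,k}<\beta_{L,1}\le\beta_{0,k+1}.
\end{equation}

\subsection{Unbounded continua}\label{subsec:unbounded}

Assume (B1)--(B3) and either (C) or (NC). Suppose that $\cC(\lambda_0)$ is bounded, and let $S\ni\lambda_0$ be the set from Theorem~\ref{thm:alt}. We group the terms of the summation formula according to the value of $N$, putting
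\begin{equation}\label{eq:cv}
c_v:=\sum_{\lambda\in S,\ N(\lambda+)=v}(-1)^{N_0(\lambda+)}-\sum_{\lambda\in S,\ N(\lambda-)=v}(-1)^{N_0(\lambda-)} .
\end{equation}
By \eqref{eq:deg}, Theorem~\ref{thm:alt} and Remark~\ref{rem:sub},
\begin{equation}\label{eq:relations}
\sum_vc_vX(v)=\Theta,\qquad\sum_vc_vX_j(v)=\Theta\quad(j\ge1).
\end{equation}
Our aim is to deduce that all $c_v$ vanish. The next lemma explains why this suffices.

\begin{Lemma}\label{lem:cv}
If $c_v=0$ for all $v$, then every level in $S$ is radial. Moreover, if $N_0$ changes parity at $\lambda\in S$, then there is $\lambda'\in S\setminus\{\lambda\}$ with $N(\lambda'+)=N(\lambda+)$.
\end{Lemma}

\begin{proof}
A radial level $\lambda$ contributes only to $c_{N(\lambda+)}$. Its contribution is $\pm2$ if $N_0$ changes parity at $\lambda$, and $0$ otherwise. Suppose that $S$ contains nonradial levels, and let $\lambda$ be the largest of them. Since $N$ is monotone, no other nonradial level in $S$ contributes to $c_{N(\lambda+)}$. So this coefficient is odd, a contradiction. The second assertion holds because a contribution $\pm2$ has to be cancelled by another level.
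\end{proof}

We now combine the algebraic and the spectral results.

\begin{Proposition}\label{prop:independent}
Assume \textnormal{(B1)} and \textnormal{(C)}. Let $n\ge2s+2$, and let $\kappa\ge0$ if $s\ge2$. Then the elements $X(v)\in U(\bT)$, where $v$ runs over the distinct values of $N$, are linearly independent.
\end{Proposition}

\begin{proof}
Suppose that $\sum_vc_vX(v)=\Theta$ is a nontrivial relation among them, and let $v^*$ be the largest value with a nonzero coefficient. Since $X(v^*)\ne\Theta$, there are other such values. They are totally ordered, so there is $\ell\ge1$ such that
\[
v_\ell<v^*_\ell\quad\text{for all }v\ne v^*\text{ with }c_v\ne0 .
\]
In particular $v^*\ne0$. Let $L$ be the largest index with $v^*_L\ne0$.

Note that $N_j(\lambda)\ne0$ if and only if $\lambda\alpha_1>\beta_{j,1}$. Hence every value $v\le v^*$ of $N$ with $v_L\ne0$ is attained on the interval
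\[
I:=(\beta_{L,1}/\alpha_1,\ \beta_{L+1,1}/\alpha_1).
\]
By Theorem~\ref{thm:separation} with $t=\alpha_i/\alpha_1$, each of the $s$ functions $\nu_\ell(\lambda\alpha_i)$ has at most one jump in $I$. So $N_\ell$ takes at most $s+1$ values on $I$, one of which is $v^*_\ell$. Let $Y$ be the set of the remaining ones, and put
\[
P(v):=v_L\prod_{y\in Y}(v_\ell-y).
\]
This polynomial has degree at most $s+1\le d$. It vanishes at every $v\ne v^*$ with $c_v\ne0$, while $P(v^*)\ne0$. Lemma~\ref{lem:moments} now gives $c_{v^*}=0$, a contradiction.
\end{proof}

\begin{Theorem}\label{thm:coop}
Assume \textnormal{(B1)--(B3)} and \textnormal{(C)}. Let $n\ge2s+2$, and let $\kappa\ge0$ if $s\ge2$. Then $\cC(\lambda_0)$ is unbounded in $\bH\times\bR$ for every nonradial level $\lambda_0$. If $s=1$ and $p_1$ is odd, then it is unbounded for every level $\lambda_0$.
\end{Theorem}

\begin{proof}
Suppose that $\cC(\lambda_0)$ is bounded. By \eqref{eq:relations} and Proposition~\ref{prop:independent}, all $c_v$ vanish. By Lemma~\ref{lem:cv}, every level in $S$ is radial. This proves the first assertion.

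If $s=1$ and $p_1$ is odd, then $N_0$ changes parity at $\lambda_0$. So $S$ contains another radial level with the same value of $N$. But by \eqref{eq:between} there is a nonradial level between any two radial ones, a contradiction.
\end{proof}

For a single equation we obtain the main result of the paper.

\begin{Theorem}\label{thm:main}
Assume \textnormal{(B1)}, and let $F$ satisfy \textnormal{(B2)} with $p=1$ and $A=1$. Consider the equation
\[
-\Delta_Mu=F_u(r,u,\lambda),
\]
and let $\beta$ be any eigenvalue of $-\Delta_M$. Then $(0,\beta)$ belongs to an unbounded connected component of the closure of the set of nontrivial solutions in $C(\overline M)\times\bR$. If \textnormal{(B3)} holds, the same is true in $\bH\times\bR$.
\end{Theorem}

\begin{proof}
The last assertion is Theorem~\ref{thm:coop} with $s=p_1=1$. To prove the first, fix $K>\beta$ and replace $F$ by $\zeta(u)F$, where $\zeta$ is smooth, has compact support and equals $1$ for $|u|\le K+1$. The new potential satisfies (B2) and (B3), so the continuum $\widetilde\cC$ of the truncated problem at $\beta$ is unbounded in $\bH\times\bR$.

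By elliptic regularity, a set of solutions of the truncated problem which is bounded in one of the spaces $\bH\times\bR$ and $C(\overline M)\times\bR$ is relatively compact in both. Hence $\widetilde\cC$ is connected and unbounded in $C(\overline M)\times\bR$, and its intersection with $\{\|u\|_\infty+|\lambda|\le K\}$ is compact. By the boundary bumping theorem for continua, the component of $(0,\beta)$ in this intersection contains a point with $\|u\|_\infty+|\lambda|=K$. This component lies in the closure of the set of nontrivial solutions of the original problem. Since $K$ is arbitrary, the proof is complete.
\end{proof}

The same truncation removes (B3) from Theorems~\ref{thm:coop} and~\ref{thm:noncoop}, if the uniform norm is used.

\begin{Remark}
Theorem~\ref{thm:main} applies to $-\Delta_Mu=\lambda u-g(u)$ for every $g\in C^1(\bR)$ with $g(0)=g'(0)=0$. Suppose in addition that $g(u)/u\to+\infty$ as $|u|\to\infty$. Then the maximum principle bounds $\|u\|_\infty$ for bounded $\lambda$, and there are no nontrivial solutions with $\lambda<\inf g(u)/u$. Hence, for every eigenvalue $\beta$, the projection of the continuum at $\beta$ onto the $\lambda$-axis contains $[\beta,\infty)$.
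\end{Remark}

If the linearization is not monotone in the parameter, then bounded continua may exist. As for Sturm--Liouville problems, they must return to the eigenvalue at which they started.

\begin{Corollary}
Let $p=1$ and $J=1$. Assume \textnormal{(B1)--(B3)}, but with $F_{uu}(r,0,\lambda)=\alpha(\lambda)$, where $\alpha$ is such that the set of levels has no accumulation points. Let $\beta=\beta_{\ell,k}$ with $\ell\ge1$, and suppose that $\alpha-\beta$ changes sign at $\lambda_0$. If $\cC(\lambda_0)$ is bounded, then it contains a point $(0,\lambda_1)$ with $\lambda_1\ne\lambda_0$ and $\alpha(\lambda_1)=\beta$.
\end{Corollary}

\begin{proof}
Formulas \eqref{eq:deg}, \eqref{eq:cv} and \eqref{eq:relations} hold with $N_j(\lambda)=\nu_j(\alpha(\lambda))$. The values of this function $N$ are among those for $\alpha(\lambda)=\lambda$, so all $c_v$ vanish by Proposition~\ref{prop:independent}. Modulo $2$, the sum of the $c_v$ with $v_\ell\ge k$ equals the number of points of $S$ at which $\alpha-\beta$ changes sign. This number is therefore even.
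\end{proof}

\subsection{Non-cooperative systems}\label{subsec:noncoop}

In case (NC) the indices at $\lambda$ and $-\lambda$ involve the same spherical harmonics, and their quadratic terms may cancel. We exclude this by means of Lemma~\ref{lem:dihedral}.

\begin{Theorem}\label{thm:noncoop}
Assume \textnormal{(B1)--(B3)} and \textnormal{(NC)}. Then $\cC(\lambda_0)$ is unbounded in $\bH\times\bR$ for every nonradial level $\lambda_0$. If $p_\pm$ is odd, then $\cC(\pm\beta_{0,k})$ is also unbounded for every $k\ge2$.
\end{Theorem}

\begin{proof}
Suppose that $\cC(\lambda_0)$ is bounded. If $p_+$ and $p_-$ are even, then so are all the numbers $N_\ell(\lambda)$. Lemma~\ref{lem:moments} with $P(v)=v_\ell$ then gives
\[
\sum_{\lambda\in S}\bigl(N_\ell(\lambda+)-N_\ell(\lambda-)\bigr)=0\qquad(\ell\ge1).
\]
All terms are nonnegative, so $S$ contains no nonradial level.

Assume now that $p_+$ or $p_-$ is odd. We show that all $c_v$ vanish. The nonzero values of $N$ are $p_+y$ and $-p_-y$, where $y$ runs over the nonzero values of $\nu:=(\nu_\ell)_{\ell\ge1}$. Suppose that for some such $y$ the numbers
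\[
c_+:=c_{p_+y},\qquad c_-:=c_{-p_-y}
\]
are not both zero, and take the largest such $y$. Let $L$ be the largest index with $y_L\ne0$. Let $\ell$ be a coordinate in which $y$ differs from the preceding value of $\nu$.

By Theorem~\ref{thm:separation}, $y_L=1$, and every smaller value $y'$ of $\nu$ with $y'_L\ne0$ satisfies $y'_L=1$ and $y'_\ell=y_\ell-1$. Hence the linear form
\[
Q(v):=v_\ell-(y_\ell-1)v_L
\]
vanishes at all such $y'$, and $Q(y)=1$. Lemma~\ref{lem:moments} with $P(v)=v_LQ(v)$ gives
\begin{equation}\label{eq:quad}
\epsilon(y)^{p_+}p_+^2c_++\epsilon(y)^{p_-}p_-^2c_-=0 .
\end{equation}
By \eqref{eq:relations} and the choice of $y$, Lemma~\ref{lem:dihedral} applies with this $L$ and $Q$. If exactly one of $p_+,p_-$ is odd, it shows that the corresponding number $c_\pm$ vanishes. By \eqref{eq:quad}, so does the other. If both are odd, it gives $p_+c_+-p_-c_-=0$, while \eqref{eq:quad} becomes $p_+^2c_++p_-^2c_-=0$. Again $c_+=c_-=0$.

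This contradiction shows that $c_v=0$ for $v\ne0$. By \eqref{eq:relations}, also $c_0=0$. Lemma~\ref{lem:cv} now implies that every level in $S$ is radial, which proves the first assertion.

Finally, let $\lambda_0=\pm\beta_{0,k}$ with $k\ge2$ and $p_\pm$ odd. By Lemma~\ref{lem:cv}, $S$ contains another radial level with the same value of $N$. By \eqref{eq:between}, however, $\lambda_0$ is separated from every other radial level by a nonradial one. This is a contradiction.
\end{proof}

In case (b), Theorems~\ref{thm:coop} and~\ref{thm:noncoop} extend the hemisphere theorem of \cite{RSS} for nonradial levels to geodesic balls of every radius, provided that $n\ge4$. We end with two remarks on the remaining dimensions.

\begin{Remark}\label{rem:low}
Proposition~\ref{prop:independent} fails for $n=2,3$, where $\bT$ is a circle. Consider a single equation with the Dirichlet condition. On the disc, $\beta_{1,1}$ and $\beta_{1,2}$ are preceded by one and two radial eigenvalues, respectively. Their indices are $[\bZ]$ and $-[\bZ]$, and they cancel. On the ball in $\bR^3$ we have $\beta_{1,1}<\beta_{2,1}<\beta_{3,1}<\beta_{1,2}<\beta_{4,1}$. So the first five elements $X(v)$ lie in the span of $\bI$, $[\bZ]$, $[2\bZ]$ and $[3\bZ]$. We do not know whether Theorem~\ref{thm:main} holds in these dimensions.
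\end{Remark}

\begin{Remark}\label{rem:odd}
If $F$ is even in $u$, then the continua at nonradial levels are unbounded for every $n\ge2$, by a sign argument of the kind used in \cite{RSS} for an even number of equations. Indeed, let $N_\ell$ jump at $\lambda_0$, where $\ell\ge1$. Restrict $\Phi$ to the functions which change sign when $z_1$ is rotated through $\pi/\ell$. The circle rotating $z_1$ fixes no nonzero vector of this subspace. By \eqref{eq:exp} and the monotonicity of $N$, all indices of the restricted problem have nonpositive coefficients. The index at $\lambda_0$ is nontrivial, because the subspace contains the eigenfunctions with angular parts $\operatorname{Re}z_1^\ell$ and $\operatorname{Im}z_1^\ell$. It remains to apply Remark~\ref{rem:sub}.
\end{Remark}

\end{document}
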